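# Rotating maximal paths: a short proof that symmetric special biserial algebras are Brauer graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, from the definitions alone, that every symmetric special biserial algebra over an algebraically closed field is the Brauer graph algebra of its graph. The symmetrizing form shows directly that the maximal paths are closed under rotation, and this set of paths already encodes the Brauer graph. The proof uses no modules, no basis theorem and no dimension count. The same set-up gives short proofs of Schroll's theorems on admissible cuts and on trivial extensions of gentle algebras.

## 1. Introduction

Quivers are finite and connected. Paths are composed from left to right, $e_i$ is the trivial path at $i$, and $|p|$ is the length of $p$. An ideal $I\subseteq kQ$ is *admissible* if it contains all sufficiently long paths and lies in the span of the paths of length at least two. For admissible $I$, consider the following conditions.

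- **(S1)** At most two arrows start, and at most two arrows end, at each vertex.
- **(S2)** For each arrow $a$ there is at most one arrow $b$ with $ab\notin I$, and at most one arrow $c$ with $ca\notin I$.
- **(S3)** $I$ is generated by paths of length two.
- **(S4)** For each arrow $a$, at most one path $ab$ of length two, and at most one path $ca$ of length two, lies in $I$.

The algebra $kQ/I$ is *special biserial* if (S1) and (S2) hold, and *gentle* if all four conditions hold. A path is *maximal* if it is nonzero in $kQ/I$ and every arrow annihilates it on both sides.

An algebra $\Lambda$ is *symmetric* if it has a linear form $\tau$ with $\tau(xy)=\tau(yx)$ that is *nondegenerate*: $\tau(x\Lambda)=0$ implies $x=0$.

The main theorem is the following [S1, Theorem 1.1]. The Brauer graph $G_\Lambda$ and the algebra $B_\Gamma$ of a Brauer graph $\Gamma$ are recalled in Section 2.

**Theorem A.** *Let $k$ be algebraically closed and let $\Lambda=kQ/I$ be symmetric and special biserial. Then $\Lambda\cong B_{G_\Lambda}$.*

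By convention, $k$ and $k[x]/(x^2)$ are the algebras of a single vertex and of a single edge with both multiplicities one. As in [S1], we set these two Brauer graph algebras aside. From now on every quiver has an arrow.

We also prove the other two theorems of [S1], over any field. Write $A^*=\operatorname{Hom}_k(A,k)$, with bimodule structure $(afb)(x)=f(bxa)$. The *trivial extension* $T(A)$ is $A\oplus A^*$ with product $(a,f)(b,g)=(ab,ag+fb)$. Cuts and the graph $\Gamma_A$ are defined in Section 4.

**Theorem B** ([S1, Theorem 1.3]). *If $B$ is a Brauer graph algebra with all multiplicities one and $A$ is an admissible cut of $B$, then $A$ is gentle and $T(A)\cong B$.*

**Theorem C** ([S1, Theorem 1.2]). *If $A$ is gentle, then $T(A)\cong B_{\Gamma_A}$, and $G_{T(A)}=\Gamma_A$ for the resulting presentation of $T(A)$.*

### Previous proofs

Roggenkamp [R] proved Theorem A for quivers without parallel arrows, and Schroll [S1] treated all quivers by comparing indecomposable projective modules. Closely related descriptions of symmetric special biserial algebras appear in [AG, An]. Green and Schroll [GS1, §§3–4] proved a multiserial generalization. They first obtain cycles of arrows from a study of algebras with arrow-free socle, and then locate powers of these cycles in the socle.

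The shortest proof I know is that of Erdmann and Skowroński [ES, Theorem 2.6]. It has five stages.

1. In-degrees and out-degrees are shown to agree, using uniserial projective-injective modules.
2. Loops are adjoined, and two permutations of the arrows are constructed.
3. Some power of each resulting cycle is maximal and spans the socle of a projective module, with exponent constant along the cycle. This is stated there without further argument.
4. The arrows are rescaled using the symmetrizing form.
5. The algebra is identified with the Brauer graph algebra, for which a basis is given in [ES, Proposition 2.3].

For Theorem C, the proof in [S1] relies on the known quiver of a trivial extension and on the theorem that $T(A)$ is special biserial. The direct proof in [GS3, Theorem 4.3] computes products in the dual path basis, finds generators, checks three types of relations and compares dimensions. Both papers deduce Theorem B from Theorem C.

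### What is new

The theorems are known. The contribution is a simpler complete proof, obtained by reversing the usual order of argument in two places.

- **Maximal paths come before cycles.** We show first, directly from $\tau$, that a rotation of a maximal path is maximal. This replaces stages 1–3. Rotation is automatically invertible and preserves length, so there is no permutation to construct and no constancy of exponents to prove. Stage 5 is replaced by one multiplication (Lemma 1). Only the rescaling is kept from [GS1, ES], and Section 5 shows that it cannot be dropped.
- **Theorem B comes before Theorem C.** It follows from a grading, and then Theorem C needs no computation with dual paths.

No result from the literature is used in the proofs.

## 2. Brauer graphs as sets of closed paths

### The usual definition

We follow [S2, §2]. A *Brauer graph* $\Gamma$ is a finite connected graph, possibly with loops and multiple edges. Each vertex carries a positive integer, its *multiplicity*, and a cyclic order on its half-edges. Let $\sigma h$ be the successor of the half-edge $h$. Call $h$ *truncated* if its vertex has valency one and multiplicity one.

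The vertices of the quiver $Q_\Gamma$ are the edges of $\Gamma$. Each non-truncated half-edge $h$ gives an arrow $a_h$ from the edge of $h$ to the edge of $\sigma h$. If the vertex of $h$ has valency $n$ and multiplicity $m$, put
$$W_h=(a_h\,a_{\sigma h}\cdots a_{\sigma^{n-1}h})^m .$$
The algebra $B_\Gamma$ is the quotient of $kQ_\Gamma$ by the following relations, in which all half-edges are non-truncated:

- **(I)** $W_h-W_{h'}$, where $h,h'$ are the two halves of an edge;
- **(II)** $W_ha_h$;
- **(III)** the paths $a_ha_g$ with $g\ne\sigma h$.

In [S1], relation (II) is listed only when the other half of the edge is truncated. In the remaining case it follows from (I) and (III).

### A reformulation

A *rotation* of a closed path $pq$ is the closed path $qp$. A *cycle system* on a quiver $Q$ is a set $H$ of closed paths of length at least two such that:

- **(C1)** $H$ is closed under rotation;
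- **(C2)** every arrow is the first arrow of exactly one member of $H$;
- **(C3)** at most two members of $H$ start at any vertex.

This is a variant of the "defining pairs" of [GS2]. Every arrow lies on a member of $H$, so at least one member starts at each vertex.

A *prefix* is an initial subpath of a member of $H$, possibly trivial and possibly the whole member. By (C1), every subpath of a member is a prefix. Define $B(H)=kQ/I_H$, where $I_H$ is generated by

- all paths that are not prefixes, and
- all differences $W-W'$ of members of $H$ starting at the same vertex.

Cycle systems are another notation for Brauer graphs, as follows.

Given $\Gamma$, the paths $W_h$ form a cycle system $H$, since moving the first arrow of $W_h$ to the end gives $W_{\sigma h}$. The paths (II) and (III) are not prefixes. A path that starts with $a_h$ and avoids (III) is either a prefix of $W_h$ or begins with $W_ha_h$. Hence $B_\Gamma=B(H)$.

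Given $H$, define a Brauer graph $\Gamma(H)$.

- Its half-edges are the members of $H$, together with $e_i$ for each vertex $i$ at which only one member starts.
- The two half-edges starting at $i$ form the edge $i$.
- The successor map moves the first arrow of a path to the end, and fixes each $e_i$. The vertices are its orbits, that is, the rotation classes.
- If $W=C^m$ with $C$ not a proper power, the class of $W$ has $|C|$ elements and is given multiplicity $m$. Each $e_i$ has multiplicity one.

The truncated half-edges are exactly the $e_i$. By (C2) we may identify $a_W$ with the first arrow of $W$, and this recovers $Q$ and $H$ from $\Gamma(H)$. Therefore
$$B(H)=B_{\Gamma(H)}. \tag{1}$$

The graph $G_\Lambda$ of [S1, §2.3.1] is $\Gamma(H)$, where $H$ is the set of maximal paths of $\Lambda$. (There $e_i$ is adjoined when $e_i\Lambda$ is uniserial, which under (S2) means that only one arrow starts at $i$.) We prove in Section 3 that this $H$ is a cycle system.

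**Lemma 1.** *Every nonzero ideal of $B(H)$ contains a member of $H$.*

*Proof.* Take $x\ne0$ in the ideal. Write it as a linear combination of distinct prefixes with nonzero coefficients, using at most one member of $H$ at each vertex. If all these prefixes lie in $H$, then some $e_ix$ is a nonzero scalar times a member of $H$.

Otherwise let $p$ be a shortest one not in $H$, and let $c$ be its coefficient. Choose $q$ with $pq\in H$. Then $q$ is nontrivial and $qp\in H$. Suppose $p'$ occurs in $x$ and $qp'\ne0$. By (C2), $qp'$ is an initial subpath of $qp$. So $p'$ is an initial subpath of $p$. It is then not in $H$, by (C2) again, and minimality gives $p'=p$. Thus $qx=c\,qp$. ∎

## 3. Proof of Theorem A

Let $\tau$ be a symmetrizing form on $\Lambda$. Let $H$ be the set of nontrivial paths $W$ such that, in $\Lambda$, we have $W\neq0$ and $Wa=0$ for every arrow $a$.

**Step 1: apply the form.** Let $W\in H$ end at $i$. Then $\tau(Wp)=0$ for every path $p\ne e_i$. By nondegeneracy, an element $x\in\Lambda$ is determined by the values $\tau(xp)$ on all paths $p$. This has three consequences.

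- **(a)** $\tau(W)\ne0$. In particular $W$ is closed, because $\tau(e_iW)=\tau(We_i)\ne0$.
- **(b)** The element $z_i=W/\tau(W)$ depends only on $i$. Indeed, $\tau(z_ip)$ is $1$ for $p=e_i$ and $0$ for every other path.
- **(c)** $aW=0$ for every arrow $a$, because $\tau(aWp)=\tau(Wpa)=0$ for all $p$. So $H$ is the set of maximal paths.

**Step 2: $H$ is a cycle system.** Let $W=wa\in H$, with $a$ an arrow and $w$ nontrivial. Then $aw\ne0$, since $\tau(aw)=\tau(W)\ne0$. If $awb\ne0$ for an arrow $b$, then (S2) applied to the last arrow of $w$ forces $b=a$. But $awa=aW=0$ by (c). Hence $aw\in H$, and iterating gives (C1).

Now start with any arrow and extend it to the right for as long as the product stays nonzero. By (S2) there is at most one choice at each step, and the process stops because $I$ is admissible. This proves (C2), and shows that every path which is not a prefix vanishes in $\Lambda$. Condition (C3) follows from (C2) and (S1).

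Finally, suppose that a member of $H$ has length one, so that it is a loop $a$ at a vertex $i$. Any other member starting at $i$ would be a scalar multiple of $a$ in $\Lambda$, by (b), contrary to admissibility. By (C1) and (C2), no other arrow touches $i$. Then $\Lambda=k[a]/(a^2)$, which we have set aside.

**Step 3: rescale.** The form $\tau$ is constant on each rotation class in $H$. By (C1) and (C2), different classes have no arrow in common. For the class of $W$, choose $\lambda\in k$ with
$$\lambda^{|W|}\,\tau(W)=1 .$$
Let $\varphi\colon kQ\to\Lambda$ be the surjective homomorphism that fixes the vertices and sends each arrow $a$ to $\lambda a$, where $\lambda$ belongs to the class in which $a$ occurs.

Then $\varphi$ kills the non-prefixes and sends every member of $H$ starting at $i$ to $z_i\neq0$. It therefore induces a surjection $B(H)\to\Lambda$ whose kernel contains no member of $H$. By Lemma 1 the kernel is zero. By (1),
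$$\Lambda\cong B(H)=B_{\Gamma(H)}=B_{G_\Lambda}. \qquad ∎$$

## 4. The converse, cuts and trivial extensions

In this section $k$ is any field. Lemma 1 also gives the converse of Theorem A.

**Lemma 2.** *The algebra $B(H)$ is symmetric, with the form $\tau_H$ that is $1$ on the members of $H$ and $0$ on all other paths. Its maximal paths are the members of $H$. The ideal $I_H$ is admissible, and (S1), (S2) and (S4) hold.*

*Proof.* Define $\tau_H$ first on $kQ$. By (C1), $\tau_H(xy)=\tau_H(yx)$. A path containing a non-prefix is not in $H$. If $W,W'\in H$ start at $i$, then $\tau_H(Wp)=\tau_H(W'p)$ for every path $p$, since both sides are $1$ for $p=e_i$ and $0$ otherwise. Thus $\tau_H$ vanishes on $I_H$ and descends to $B(H)$.

The set $\{x:\tau_H(xB(H))=0\}$ is an ideal containing no member of $H$. By Lemma 1 it is zero, so $\tau_H$ is nondegenerate.

Members of $H$ are nonzero, since $\tau_H$ takes the value $1$ on them. Hence the nonzero paths are exactly the prefixes, and the maximal paths are the members of $H$. The ideal $I_H$ is admissible because $H$ is finite, its members have length at least two, and all paths of length at most one are prefixes.

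By (C1) and (C2), each arrow begins exactly one member of $H$ and ends exactly one. With (C3) this gives (S1). It also shows that each arrow has exactly one nonzero continuation on each side, which gives (S2) and (S4). ∎

### Proof of Theorem B

Let $B=B(H)$ have all multiplicities one, so that no member of $H$ repeats an arrow. A *cutting set* $\Delta$ consists of one arrow from each rotation class in $H$. The corresponding *admissible cut* is $A=B/(\Delta)$.

Setting the arrows of $\Delta$ to zero removes all relations (I) and (II). So $A$ is given by the quiver $Q\setminus\Delta$ and those relations (III) that lie in it. Thus (S3) holds, and (S1), (S2) and (S4) are inherited from $B$. Hence $A$ is gentle.

Give the arrows of $\Delta$ degree $1$ and all other arrows degree $0$. Every member of $H$ has degree $1$. Therefore $I_H$ is homogeneous, and
$$B=B_0\oplus B_1,\qquad B_1=(\Delta),\qquad B_1^2=0,\qquad B_0\cong A .$$
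The nondegenerate pairing $\tau_H(xy)$ vanishes on $B_0\times B_0$ and on $B_1\times B_1$. Hence
$$B_1\longrightarrow B_0^*,\qquad y\longmapsto\bigl(x\mapsto\tau_H(yx)\bigr)$$
is bijective. It is a map of $B_0$-bimodules because $\tau_H(aybx)=\tau_H(ybxa)$. Thus $B\cong T(B_0)\cong T(A)$. ∎

Cutting sets always exist, so every Brauer graph algebra with all multiplicities one is the trivial extension of a gentle algebra.

### Proof of Theorem C

Let $A=kQ'/I'$ be gentle. We show that $A$ is an admissible cut.

By (S2), the relation "$ab\ne0$" arranges the arrows into disjoint chains and cycles. By (S3), a cycle would give arbitrarily long nonzero paths, so only chains occur. These chains are the maximal paths. Thus each arrow occurs exactly once, in exactly one maximal path.

The maximal paths visit each vertex $i$ once or twice in total. Indeed, if two arrows start at $i$, then by (S4) no maximal path ends at $i$, and there are exactly two visits. The dual argument applies if two arrows end at $i$. Otherwise at most one arrow starts at $i$ and at most one ends there, which allows at most two visits.

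The graph $\Gamma_A$ of [S1, §3.1] has a vertex for each maximal path $M$. The half-edges at $M$ are its $|M|+1$ visits to vertices of $Q'$, ordered cyclically along $M$. Each $i$ that is visited only once contributes one more vertex $e_i$, with a single half-edge. The two half-edges belonging to $i$ form an edge, and all multiplicities are one.

As in [S1], enlarge $Q'$ to a quiver $Q$ by adding an arrow $\beta_M$ from the end to the start of each maximal path $M$. Let $H$ be the set of all rotations of the closed paths $M\beta_M$. The rotations of $M\beta_M$ correspond, in cyclic order, to the visits of $M$. By the preceding paragraphs, $H$ is a cycle system and $\Gamma(H)=\Gamma_A$.

The set $\Delta=\{\beta_M\}$ is a cutting set, and $B(H)/(\Delta)$ is $kQ'$ modulo the paths that are not prefixes. The prefixes lying in $Q'$ are the subpaths of the maximal paths, that is, the nonzero paths of $A$. Since $I'$ is generated by paths, $B(H)/(\Delta)=A$. Theorem B gives
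$$T(A)\cong B(H)=B_{\Gamma_A}.$$
By Lemma 2 the maximal paths of this presentation form the set $H$. Hence $G_{T(A)}=\Gamma(H)=\Gamma_A$. ∎

## 5. Remarks on the hypotheses

**One-sided conditions suffice.** Section 3 uses only that at most two arrows *start* at each vertex and that each arrow has at most one nonzero continuation *on the right*. The bound of two is used only for (C3), which Lemma 1 does not need. Without that bound, the same proof shows that symmetric special multiserial algebras are defined by cycles, as proved in [GS1, GS2].

**The roots in Step 3 are needed.** Algebraic closure is used only to choose $\lambda$, and Theorem A fails over $\mathbb Q$. The algebra
$$\mathbb Q[x,y]/(xy,\;x^2-2y^2)$$
is symmetric and special biserial, and its radical $J$ satisfies $J^3=0$. The only cycle systems on two loops $a,b$ with $J^3=0$ are $\{a^2,b^2\}$ and $\{ab,ba\}$. In each of these three algebras, multiplication $J/J^2\times J/J^2\to J^2\cong\mathbb Q$ is a binary form, and its determinant modulo squares is an isomorphism invariant. The values are $2$, $1$ and $-1$ respectively. So the first algebra is not a Brauer graph algebra.
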